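\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\E{\mathbb E}
\def\P{\mathbb P}
\def\ep{\varepsilon}
\def\one{\mathbf 1}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The full OSSS inequality for $k$-out-of-$n$ measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The OSSS inequality bounds the variance of a function of independent bits by the sum of their influences, each weighted by the probability that a decision tree reads that bit. Van den Berg and Don proved a version for increasing events under the uniform distribution on the $k$-element subsets of an $n$-element set. Their bound has an additional term, involving the average revealment, and a constant that depends on how close $k/n$ is to $0$ or $1$.

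We remove the additional term and the restriction on the density. For increasing events the OSSS inequality holds in its original form, up to a universal constant, for all $0<k<n$, and the dependence on $k/n$ is optimal. For arbitrary functions, larger alphabets and random permutations we prove a version with the additional term, and we show that in this generality the term is needed. As one illustration, the classical OSSS inequality for increasing events remains true, up to a constant, if the tree is told the number of $1$'s in advance.
\end{abstract}

\section{Introduction}

\subsection{Background and main results}

The inequality of O'Donnell, Saks, Schramm and Servedio \cite{OSSS} says that a function of independent bits must have large influences if it can be evaluated while reading each bit only rarely. Duminil-Copin, Raoufi and Tassion \cite{DRT} extended it to monotonic measures and made it a standard route to sharp phase transitions. Van den Berg and Don \cite{BD} went beyond monotonic measures by treating the $k$-out-of-$n$ measures, whose coordinates are negatively correlated. Their inequality is weaker than the original in two respects, and our main result removes both.

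We first fix notation. Let $E$ be a set of $n$ points and let $0<k<n$. We write $P_{k,E}$ for the uniform distribution on the strings $\omega\in\{0,1\}^E$ whose number $|\omega|$ of $1$'s equals $k$. The string $\omega^{(e)}$ is $\omega$ with the value at $e$ flipped, and $\omega^{(e,u)}$ is $\omega$ with the values at $e$ and $u$ exchanged. An event $A\subset\{0,1\}^E$ is \emph{increasing} if $\one_A$ is nondecreasing in each coordinate. A point $e$ is \emph{pivotal} in $\omega$ if $\one_A(\omega)\ne\one_A(\omega^{(e)})$, and \emph{$i$-pivotal} if moreover $\omega_e=i$. Put
\[
I^i(e)=P_{k,E}(e\text{ is $i$-pivotal}),\qquad i=0,1.
\]

A \emph{decision tree} examines distinct points of $E$ one at a time. Its next point, and its decision to stop, depend on the values seen so far. A \emph{randomised} tree may also use randomness independent of the input. A tree \emph{determines} $A$ if, whenever it stops, $\one_A$ is constant on the set of all strings in $\{0,1\}^E$ that agree with the values seen. This is the convention of \cite{DRT,BD}, where the tree is stopped at the first such moment. The \emph{revealment} $\delta_e$ is the probability, under the input distribution at hand, that $e$ is examined. We put $\bar\delta=\frac1n\sum_e\delta_e$.

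For the product measure $P_p$ and a tree that determines $A$, the OSSS inequality reads
\begin{equation}\label{osss}
P_p(A)(1-P_p(A))\le p\sum_{e\in E}\delta_e\,P_p(e\text{ is $0$-pivotal}).
\end{equation}
Theorem 1.1 of \cite{BD} states that, for increasing $A$ and $\ep n\le k\le(1-\ep)n$,
\begin{equation}\label{bd}
P_{k,E}(A)(1-P_{k,E}(A))\le C(\ep)\Big(\sum_{e\in E}\delta_eI^0(e)+\bar\delta\sum_{e\in E}I^0(e)\Big).
\end{equation}
We prove the exact counterpart of \eqref{osss}, up to a constant factor.

\begin{thm}\label{main}
There is a universal constant $C$ such that for every set $E$ of $n$ points, every $0<k<n$, every increasing event $A\subset\{0,1\}^E$ and every decision tree that determines $A$,
\begin{align}
P_{k,E}(A)(1-P_{k,E}(A))&\le C\,\frac kn\sum_{e\in E}\delta_e\,I^0(e),\label{main0}\\
P_{k,E}(A)(1-P_{k,E}(A))&\le C\,\frac{n-k}n\sum_{e\in E}\delta_e\,I^1(e).\label{main1}
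\end{align}
\end{thm}

For every $k$ and $n$, the event $\{\omega_e=1\}$ and the tree that examines only $e$ give equality with $C=1$. So the factors $k/n$ and $(n-k)/n$ have the optimal order. The proof gives $C=2^{55}$, a value we have not tried to optimise. The best constant is at least $2$ (Section \ref{comments}).

The proof uses a second inequality, which keeps an average revealment term but needs no monotonicity. Let $E$ be partitioned into nonempty \emph{blocks} $L_j$. Fix a string indexed by $E$, over any finite alphabet, and permute its entries uniformly within each block, independently for different blocks. We call the result a \emph{block-shuffled string}. With a single block this covers $P_{k,E}$ and uniformly random permutations.

\begin{thm}\label{block}
Let $X$ be a block-shuffled string. Run a randomised decision tree on $X$, and let $G\in[0,1]$ be a function of the tree's own randomness and the values it has seen when it stops. Then, for every real function $f$,
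\[
|\Cov(f(X),G)|\le\sum_j\frac1{|L_j|}\sum_{e,u\in L_j}(\delta_e+2\bar\delta_j)\,\E\big|f(X)-f(X^{(e,u)})\big|,
\]
where $\bar\delta_j=|L_j|^{-1}\sum_{e\in L_j}\delta_e$.
\end{thm}

This already extends \eqref{bd} to all $k$ and all events, with small constants.

\begin{cor}\label{general}
Let $0<k<n$ and let $A\subset\{0,1\}^E$ be any event. Suppose that a decision tree computes $\one_A(\omega)$ correctly for all $\omega$ with $|\omega|=k$. Then
\[
P_{k,E}(A)(1-P_{k,E}(A))\le2\sum_{e\in E}\delta_eI^0(e)+10\,\bar\delta\sum_{e\in E}I^0(e).
\]
\end{cor}

The last term cannot be dropped here. In fact Theorem \ref{main} becomes false if $A$ need not be increasing, and also if the tree may use the constraint $|\omega|=k$ to stop early; see Section \ref{comments}.

\begin{rem}
Theorem \ref{main} extends to randomised trees by averaging. It also extends to an increasing function $f:\{0,1\}^E\to[0,1]$ whose value the tree determines. Indeed $\Var(f)\le\int_0^1\Var(\one_{\{f>s\}})\,ds$, so applying \eqref{main0} to the level sets gives, under $P_{k,E}$,
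\[
\Var(f)\le C\,\frac kn\sum_{e\in E}\delta_e\,\E\big[(1-\omega_e)(f(\omega^{(e)})-f(\omega))\big].
\]
\end{rem}

\subsection{Other related work}

Hutchcroft \cite{Hu} gave a two-function form of the inequality of \cite{DRT}. Further extensions concern continuum models \cite{DH,LPY} and spin systems with weaker forms of monotonicity \cite{GKP,PV,MP}. These rest on independence or on positive dependence, and do not cover $P_{k,E}$. We know of no earlier improvement of \eqref{bd}.

Influence inequalities without decision trees are better understood for $P_{k,E}$. O'Donnell and Wimmer \cite{OW} proved a KKL theorem, and Chen, Chen and Zhang \cite{CCZ} derive several Talagrand-type inequalities from curvature estimates. The worst-case depth of decision trees on strings of fixed weight is studied in \cite{By,Ge}.

Several of our tools are borrowed. Rerandomising the examined points one after another is the idea behind the OSSS inequality. Doing so by exchanges of two values is taken from \cite{BD}, although we choose the exchanges differently, as in the Fisher--Yates shuffle. Lemma \ref{lip} uses the familiar coalescing coupling of the Bernoulli--Laplace chain, in the spirit of coarse Ricci curvature \cite{Ol}. Lemma \ref{info} is a relative of the finite de Finetti estimates of \cite{DF}.

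\subsection{Organization of the paper}

Section \ref{prelim} contains a construction that proves Theorem \ref{block} and Corollary \ref{general}, followed by two lemmas about $P_{k,E}$. Theorem \ref{main} is proved in Section \ref{proof}. Section \ref{illus} gives two illustrations and the examples showing that the hypotheses are needed.

\section{Proof of the main results}

\subsection{A construction and preliminary steps}\label{prelim}

A \emph{node} of a deterministic tree is a sequence of questions and answers with which a run can begin. Its \emph{depth} is the number of questions.

Let $X$ be a block-shuffled string, and let a deterministic tree examine the points $e_1,\dots,e_\tau$ of $X$. Put $Z^{(0)}=X$. For $1\le t\le\tau$, let $D_t$ be the set of points in the block of $e_t$ that are not among $e_1,\dots,e_{t-1}$; thus $e_t\in D_t$. Using fresh randomness, choose $u_t$ uniformly from $D_t$, and set
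\[
Z^{(t)}=(Z^{(t-1)})^{(e_t,u_t)}.
\]
The tree always reads $X$, never the strings $Z^{(t)}$.

\begin{lem}\label{hybrid}
Let $v$ be a node of depth $t$ that is reached with positive probability. Given that $v$ is reached, $Z^{(t)}$ has the unconditional distribution of $X$.
\end{lem}

\begin{proof}
We prove this by induction, together with a second statement: given $v$, the law of $(X,Z^{(t)})$ is unchanged if the same block-preserving permutation of the unexamined points is applied to both strings. Both statements are clear for $t=0$.

Condition on a node of depth $t-1$ at which the tree continues. Write $Z=Z^{(t-1)}$, $e=e_t$ and $u=u_t$. By the second statement, $(X,Z^{(e,u)})$ has the same law as $(X^{(e,u)},Z)$. Hence $(X_e,Z^{(t)})$ has the same law as $(X_u,Z)$. Given $(X,Z)$, the value $X_u$ is a uniform pick from the multiset of values of $X$ on $D_t$, and this multiset is determined by the node. So $X_u$ is independent of $Z$. It follows that $Z^{(t)}$ has the law of $Z$ and is independent of $X_e$. This is the first statement for the children of the node.

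A block-preserving permutation of the points still unexamined after step $t$ fixes $e$ and preserves the law of $(X,Z,u)$. It therefore preserves the law of $(X,Z^{(t)})$, also after conditioning on $X_e$. This is the second statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{block}]
We first modify the given tree $T$. Suppose that $T$ asks for a point of $L_j$ that has not yet been examined. If more than half of $L_j$ is unexamined, we examine that point, and call this an \emph{ordinary step}. Otherwise we examine all remaining points of $L_j$ in a uniformly random order, and call this a \emph{sweep}. In both cases the answer is passed to $T$, and questions about points already swept are answered from memory.

Apply the construction to the modified tree, conditionally on its own randomness. By Lemma \ref{hybrid}, $Z^{(\tau)}$ has the law of $X$ and is independent of $G$. Hence
\[
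|\Cov(f(X),G)|=\big|\E\big[(G-\tfrac12)(f(X)-f(Z^{(\tau)}))\big]\big|
\le\tfrac12\,\E\sum_{t=1}^\tau\big|f(Z^{(t-1)})-f(Z^{(t)})\big|.
\]
By the same lemma, given $\{t\le\tau,\ e_t=e,\ u_t=u\}$, the string $Z^{(t-1)}$ has the law of $X$. So the right-hand side equals
\[
\tfrac12\sum_j\ \sum_{e,u\in L_j,\ e\ne u}N(e,u)\,\E\big|f(X)-f(X^{(e,u)})\big|,
\]
where $N(e,u)$ is the expected number of $t\le\tau$ with $(e_t,u_t)=(e,u)$.

Write $\ell=|L_j|$. In an ordinary step $|D_t|>\ell/2$, so ordinary steps contribute at most $2\delta_e/\ell$ to $N(e,u)$.

A sweep of $L_j$ involves $r=\lfloor\ell/2\rfloor$ points, and we may assume $r\ge2$. It takes place only if $T$ asks for at least $\ell-r+1$ points of $L_j$. By Markov's inequality this has probability at most $\ell\bar\delta_j/(\ell-r+1)$. In the last step of a sweep $u_t=e_t$. In each of the other $r-1$ steps, by symmetry, a given ordered pair of distinct points occurs with probability at most $1/(r(r-1))$. Since $r(\ell-r+1)\ge\ell^2/4$, sweeps contribute at most $4\bar\delta_j/\ell$. Thus $N(e,u)\le(2\delta_e+4\bar\delta_j)/\ell$, as required.
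\end{proof}

From now on $\mu=P_{k,E}$, $p=k/n$, and $X$ has law $\mu$.

\begin{proof}[Proof of Corollary \ref{general}]
Take one block, $f=\one_A$ and $G=f(X)$. If $X_e=1$ and $X_u=0$, then $X^{(u)}=(X^{(e,u)})^{(e)}$. If also $f(X)\ne f(X^{(e,u)})$, then either $u$ is $0$-pivotal in $X$ or $e$ is $0$-pivotal in $X^{(e,u)}$. Adding the symmetric case gives $\E|f(X)-f(X^{(e,u)})|\le2(I^0(e)+I^0(u))$. Now substitute this in Theorem \ref{block}.
\end{proof}

The next lemma charges an exchange only to the point that loses its $1$. For an event $A$ define
\[
J(e)=\frac1n\sum_{u\in E}\P\big(X_e=1,\ X_u=0,\ X\in A,\ X^{(e,u)}\notin A\big).
\]
If $A$ is increasing, then on the event in this sum $e$ is $1$-pivotal in $X$ and $0$-pivotal in $X^{(e,u)}$. Moreover $u$ is one of the $n-k$ zeros of $X$, and one of the $k$ ones of $X^{(e,u)}$. Therefore
\begin{equation}\label{J}
J(e)\le p\,I^0(e)\qquad\text{and}\qquad J(e)\le(1-p)\,I^1(e).
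\end{equation}

\begin{lem}\label{lip}
Let $a_e\ge0$ for $e\in E$. Let $\Phi$ be a function on the strings with $k$ ones such that $\Phi(x)-\Phi(x^{(e,u)})\le a_e$ whenever $x_e=1$ and $x_u=0$. Then, for every event $A$,
\[
\Cov(\one_A(X),\Phi(X))\le\sum_{e\in E}a_eJ(e).
\]
\end{lem}

\begin{proof}
Consider the continuous-time chain in which each $1$ jumps to each position holding a $0$ at rate $1/n$. It is irreducible and reversible for $\mu$. Let $\mathcal L$ be its generator and $H_t$ its semigroup. Write $i\to o$ for the jump from $i$ to $o$.

Let $x_e=1$ and $x_u=0$. Couple two copies started from $x$ and $x^{(e,u)}$ as follows. Here $i$ ranges over the $k-1$ common ones, and $o$ over the $n-k-1$ common zeros.
\begin{itemize}
\item A jump $i\to o$ is made in both copies.
\item The jump $i\to u$ in the first copy is made together with $i\to e$ in the second.
\item The jump $e\to o$ in the first copy is made together with $u\to o$ in the second.
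\item The jump $e\to u$ in the first copy, and the jump $u\to e$ in the second, are each made alone.
\end{itemize}
After a move of the first kind, the copies still differ exactly at $e$ and $u$. Every other move makes them equal, and then they move together. These other moves have total rate $((k-1)+(n-k-1)+2)/n=1$. Hence
\[
H_t\Phi(x)-H_t\Phi(x^{(e,u)})\le a_e\exp(-t).
\]
By reversibility, $-\E[\one_A(X)\,\mathcal LH_t\Phi(X)]$ equals
\[
\frac1n\sum_{e,u}\E\Big[H_t\Phi(X)-H_t\Phi(X^{(e,u)});\ X_e=1,\ X_u=0,\ X\in A,\ X^{(e,u)}\notin A\Big],
\]
which is at most $\exp(-t)\sum_ea_eJ(e)$. Integrating over $t\in[0,\infty)$ gives the lemma.
\end{proof}

The last preliminary says that a small sample from each block reveals little about the block totals. Given a partition into blocks $L_j$, let $K_j(x)$ be the number of ones of $x$ in $L_j$, and let $K=(K_j(X))_j$. We write $\|\cdot\|$ for total variation distance, the largest difference between the probabilities of an event.

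\begin{lem}\label{info}
Let $U_j\subset L_j$ with $|U_j|\le|L_j|/2$, and let $U=\bigcup_jU_j$. Let $\nu$ be the law of $X_U$, and $\nu_m$ its law given $K=m$. Then
\[
\E\|\nu_K-\nu\|\le\Big(\sum_j|U_j|/|L_j|\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
Reveal the points of $U$ in a fixed order. Suppose that the next point lies in $L_j$, and that $r\ge|L_j|/2$ points of $L_j$ are unrevealed. Given the past, the next value is $1$ with probability $\rho$, the fraction of ones among all unrevealed points of $E$. Given also $K$, it is $1$ with probability $\hat\rho$, the fraction of ones among the unrevealed points of $L_j$.

Given the past, $r\hat\rho$ is hypergeometric, so $\hat\rho$ has mean $\rho$ and variance at most $\rho(1-\rho)/r$. The relative entropy of Bernoulli$(\hat\rho)$ with respect to Bernoulli$(\rho)$ is at most $(\hat\rho-\rho)^2/(\rho(1-\rho))$, and it vanishes if $\rho\in\{0,1\}$. Its expectation is thus at most $1/r\le2/|L_j|$. By the chain rule, the expected relative entropy of $\nu_K$ with respect to $\nu$ is at most $2\sum_j|U_j|/|L_j|$. Pinsker's and Jensen's inequalities finish the proof.
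\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof}

We will group points of comparable revealment into blocks. Exchanges inside a block then have an acceptable cost, and Theorem \ref{block} applies conditionally on $K$. This conditioning could inflate the revealments, which we prevent with Lemma \ref{info}. Exchanges inside blocks also leave $K$ unchanged, so the dependence of $A$ on $K$ must be handled separately. We do that with Lemma \ref{lip}.

Replacing $A$ by $\{\omega:1-\omega\notin A\}$ and $k$ by $n-k$, and flipping the answers given to the tree, interchanges \eqref{main0} and \eqref{main1}. It also replaces $\mu(A)$ by $1-\mu(A)$. So it suffices to prove both inequalities when
\[
0<\alpha:=\mu(A)\le\tfrac12 .
\]
Let $T$ be the given deterministic tree. In this subsection $\delta_e$ always denotes its revealment under $\mu$.

Fix $\gamma>0$. Put $w_0=1$ and $w_j=4^{-15-j}$ for $j\ge1$, and define
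\[
L_0=\{e:\delta_e+\gamma>w_1\},\qquad L_j=\{e:w_{j+1}<\delta_e+\gamma\le w_j\}\quad(j\ge1).
\]
The block $L_0$ contains the first point examined by $T$. We discard empty blocks, and write $\ell_j=|L_j|$ and $w(e)=w_j$ for $e\in L_j$. Then
\begin{equation}\label{weights}
\delta_e\le w(e)\le2^{32}(\delta_e+\gamma),\qquad\sum_{j\ge0}w_j\le2,\qquad\sum_{j\ge1}\sqrt{w_j}\le2^{-15}.
\end{equation}

A \emph{count vector} is an integer vector $m=(m_j)$ with $0\le m_j\le\ell_j$; its sum need not be $k$. Label the points of each $L_j$ by $1,\dots,\ell_j$ in a uniformly random order, independently for different blocks. The labelling $\pi=(\pi_e)_{e\in E}$ is a block-shuffled string. Define
\[
X^m_e=\one_{\{\pi_e\le m_j\}}\qquad(e\in L_j),
\]
and let $\mu_m$ be the law of $X^m$. If $\sum_jm_j=k$, this is the law of $X$ given $K=m$.

Call $D\subset E$ \emph{blocking} if no string that vanishes on $D$ belongs to $A$. Supersets of blocking sets are blocking. Since $A$ is increasing, whenever $T$ stops with the conclusion that $A$ fails, the zeros it has seen form a blocking set.

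A \emph{search} is a randomised decision tree with input $\pi$ that examines each point $e$ with probability at most $2w(e)$. For a given search, let $G_m$ be the event that the examined points $e$ with $X^m_e=0$ form a blocking set. Define
\[
\Psi(m)=\sup\,\P(G_m),
\]
the supremum being over all searches. We prove three properties of $\Psi$.

\begin{lem}\label{psi-lip}
For all count vectors $m$ and $m'$,
\[
\Psi(m')\ge\Psi(m)-8\sum_jw_j(m'_j-m_j)^+.
\]
\end{lem}

\begin{proof}
Fix a search, a block $L_j$ and a label in that block. The expected number of points of $L_j$ examined is at most $2w_j\ell_j$. While more than half of $L_j$ is unexamined, each question in $L_j$ finds the label with conditional probability at most $2/\ell_j$. So the label is found in this phase with probability at most $4w_j$. By Markov's inequality, the search asks a question in $L_j$ after this phase with probability at most $4w_j$. Altogether the label is found with probability at most $8w_j$.

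If $G_m$ occurs, and for no $j$ the search finds a label from $(m_j,m'_j]$ in $L_j$, then $G_{m'}$ occurs. A union bound completes the proof.
\end{proof}

\begin{lem}\label{psi-mean}
$\E\Psi(K)\ge1/16$.
\end{lem}

\begin{proof}
\emph{Truncating $T$.} For $j\ge1$ put $q_j=\lfloor\sqrt{w_j}\,\ell_j\rfloor$. Let $\tilde T$ follow $T$, but give up when $T$ asks for a $(q_j+1)$-th point of $L_j$ for some $j\ge1$. Under $\mu$ it gives up with probability at most
\[
\sum_{j\ge1}\frac{w_j\ell_j}{q_j+1}\le2^{-15}.
\]
Let $B$ be the set of inputs outside $A$ on which $\tilde T$ does not give up.

Choose $U_j\subset L_j$ with $|U_j|=q_j$ for $j\ge1$, and let $U_0=\emptyset$. Define $\nu$ and $\nu_m$ as in Lemma \ref{info}, and let $\nu^a$ be the law of $X_U$ given $K_0=a$. By convexity, that lemma and \eqref{weights},
\begin{equation}\label{tv}
\E\|\nu^{K_0}-\nu\|\le\E\|\nu_K-\nu\|\le2^{-7}.
\end{equation}

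\emph{Comparing two input distributions.} Fix a count vector $m$ with sum $k$. For a possible value $y$ of $X_{L_0}$, let $T_y$ be the tree on $E\setminus L_0$ obtained from $\tilde T$ by answering all questions in $L_0$ according to $y$. For a node $v$ of $T_y$, let $Q_y(v)$ and $Q'_y(v)$ be the probabilities of reaching $v$ under $\mu(\,\cdot\mid X_{L_0}=y)$ and under $\mu_m$, respectively. We claim that, for every set $V$ of nodes none of which extends another,
\begin{equation}\label{anti}
|Q'_y(V)-Q_y(V)|\le\Delta(y):=\|\nu_m-\nu^{|y|}\|,
\end{equation}
where $Q_y(V)=\sum_{v\in V}Q_y(v)$, and likewise for $Q_y'$.

To see this, order each $U_j$. Answer the $i$-th question of $T_y$ in $L_j$ by the value at the $i$-th point of $U_j$, regardless of which point was asked for. There are enough points, by the truncation. Both input distributions are invariant under permutations within each $L_j$, $j\ge1$, so this does not change the probability of reaching any node. Reaching $V$ has now become an event in $\{0,1\}^U$. The two input distributions have marginals $\nu^{|y|}$ and $\nu_m$ on $U$, which proves \eqref{anti}.

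\emph{A search for $m$.} Draw $a$ from the law of $K_0$, independently of $\pi$. Examine all of $L_0$ and put $Y_e=\one_{\{\pi_e\le a\}}$ for $e\in L_0$. Then $Y$ has the law of $X_{L_0}$, and it is independent of the labels outside $L_0$. Next run $T_Y$ on $X^m$, but halt on arrival at the first node $v$ with $Q'_Y(v)>2Q_Y(v)$.

A point $e\notin L_0$ is examined with probability at most
\[
\E\sum_{v:\ T_Y\text{ asks for $e$ at }v}2Q_Y(v)\le2\delta_e\le2w(e).
\]
On $L_0$ the required bound is trivial. So this procedure is a search.

Condition on $Y=y$, and let $V$ be the set of nodes at which the halting rule first applies. Then $Q_y(V)\le Q_y'(V)/2$, so \eqref{anti} gives $Q'_y(V)\le2\Delta(y)$. Let $S$ be the set of terminal nodes of $T_y$ at which $T$ has concluded that $A$ fails. Using \eqref{anti} again, the search reaches $S$ with probability at least
\[
Q'_y(S)-Q'_y(V)\ge Q_y(S)-3\Delta(y)=\mu(B\mid X_{L_0}=y)-3\Delta(y).
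\]
If it reaches $S$ and $|y|\ge m_0$, then every point that was reported to $T$ as a zero has been examined and is a zero of $X^m$. In that case $G_m$ occurs. Therefore
\[
\Psi(m)\ge\P(X\in B,\ K_0\ge m_0)-3\|\nu_m-\nu\|-3\,\E\|\nu^{K_0}-\nu\|.
\]

\emph{Averaging over $m$.} Let $X'$ be an independent copy of $X$. By the last display and \eqref{tv},
\[
\E\Psi(K)\ge\P\big(X\notin A,\ K_0(X)\ge K_0(X')\big)-2^{-15}-6\cdot2^{-7}.
\]
By symmetry the probability on the right is at least $\frac12\P(X\notin A,\ X'\notin A)\ge\frac18$. The lemma follows.
\end{proof}

For a count vector $h$, let $I^i_h(L_j)$ be the expected number of $i$-pivotal points in $L_j$ under $\mu_h$.

\begin{lem}\label{psi-upper}
Let $h\le m$ be count vectors. Then $\Psi(m)\,\mu_h(A)\le24\sum_jw_jc_j(h,m)$, where
\[
c_j(h,m)=\min\Big\{\frac{\ell_j-m_j}{\ell_j}\,I^1_h(L_j),\ \ \frac{h_j}{\ell_j}\,I^0_h(L_j),\ \ h_j\,\mu_h(A)\Big\}.
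\]
\end{lem}

\begin{proof}
Let $f(\pi)=\P(X^h\in A\mid X^m)$, and fix a search. On $G_m$, every string below $X^m$ vanishes on a blocking set, so $f(\pi)=0$. Hence $\Cov(f(\pi),\one_{G_m})=-\P(G_m)\mu_h(A)$. Theorem \ref{block}, applied to $\pi$, gives
\begin{equation}\label{use-block}
\P(G_m)\,\mu_h(A)\le\sum_j\frac{6w_j}{\ell_j}\sum_{e,u\in L_j}\E\big|f(\pi)-f(\pi^{(e,u)})\big|.
\end{equation}

Let $e,u\in L_j$. If $X^m_e=X^m_u$, then $f(\pi^{(e,u)})=f(\pi)$. In general, by symmetry, $f(\pi^{(e,u)})=\P((X^h)^{(e,u)}\in A\mid X^m)$. Since $\pi^{(e,u)}$ has the law of $\pi$,
\[
\E\big|f(\pi)-f(\pi^{(e,u)})\big|\le2\,\P\big(X^m_e\ne X^m_u,\ X^h\in A,\ (X^h)^{(e,u)}\notin A\big)=2(b_{eu}+b_{ue}),
\]
where
\[
b_{eu}=\P\big(X^h_e=1,\ X^m_u=0,\ X^h\in A,\ (X^h)^{(e,u)}\notin A\big).
\]
So the right-hand side of \eqref{use-block} is at most $24\sum_jw_j\ell_j^{-1}\sum_{e,u\in L_j}b_{eu}$. We bound the inner sum in three ways. On the event defining $b_{eu}$:
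\begin{itemize}
\item $e$ is $1$-pivotal in $X^h$, and $u$ is one of the $\ell_j-m_j$ zeros of $X^m$ in $L_j$. So the sum is at most $(\ell_j-m_j)I^1_h(L_j)$.
\item In $(X^h)^{(e,u)}$, which has law $\mu_h$, the point $e$ is $0$-pivotal and $u$ is one of the $h_j$ ones in $L_j$. So the sum is at most $h_jI^0_h(L_j)$.
\item $X^h\in A$, and $e$ is one of its $h_j$ ones in $L_j$. So the sum is at most $h_j\ell_j\mu_h(A)$.
\end{itemize}
Taking the supremum over searches proves the lemma.
\end{proof}

\subsubsection{Completion of the proof of Theorem \ref{main}}

To obtain the factors $p$ and $1-p$ we must allow for blocks with unusually many ones or zeros. Put
\[
R=2^{13},\qquad s_j=\lfloor Rp\ell_j\rfloor,\qquad s'_j=\lfloor R(1-p)\ell_j\rfloor.
\]
Let $N\ge0$ be an integer-valued random variable with mean $\lambda>0$ and variance at most $\lambda$. On $\{N>R\lambda\}$ we have $(N-\lambda)^2\ge N^2/4\ge NR\lambda/4$. Hence
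\[
\E(N-\lfloor R\lambda\rfloor)^+\le\E[N;\,N>R\lambda]\le4/R.
\]
This applies to the hypergeometric variables $K_j$ and $\ell_j-K_j$. With \eqref{weights} we get
\begin{equation}\label{tails}
\sum_jw_j\,\E(K_j-s_j)^+\le\frac8R,\qquad\sum_jw_j\,\E(\ell_j-K_j-s'_j)^+\le\frac8R.
\end{equation}

For a count vector $h$ define $\hat h_j=\max(h_j,\ell_j-s'_j)$, and let $\psi(x)=\Psi(\widehat{K(x)})$. By Lemmas \ref{psi-lip} and \ref{psi-mean} and \eqref{tails},
\[
\E\psi(X)\ge\frac1{16}-\frac{64}R.
\]
Introduce
\[
W=\sum_ew(e)J(e),\qquad W^i=\sum_ew(e)I^i(e)\quad(i=0,1).
\]
By \eqref{J}, $W\le pW^0$ and $W\le(1-p)W^1$.

Moving a $1$ from $e$ to $u$ can lower only the count of the block of $e$, and by at most one. So Lemma \ref{psi-lip} gives $\psi(x^{(e,u)})-\psi(x)\le8w(e)$ whenever $x_e=1$ and $x_u=0$. Lemma \ref{lip}, with $\Phi=-\psi$, now yields
\[
\E[\one_A(X)\psi(X)]\ge\alpha\,\E\psi(X)-8W.
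\]
The left-hand side equals $\E[\mu_K(A)\Psi(\hat K)]$. By Lemma \ref{psi-upper} we conclude that
\begin{equation}\label{key}
\alpha\Big(\frac1{16}-\frac{64}R\Big)\le8W+24\sum_jw_j\,\E\,c_j(K,\hat K).
\end{equation}

To prove \eqref{main1}, use the first of the three bounds defining $c_j$. Since $\ell_j-\hat K_j\le R(1-p)\ell_j$, the sum in \eqref{key} is at most $R(1-p)W^1$. Therefore
\[
\frac\alpha{32}\le(8+24R)(1-p)W^1.
\]

To prove \eqref{main0}, we use
\[
c_j(h,\hat h)\le\frac{s_j}{\ell_j}I^0_h(L_j)+(h_j-s_j)^+\mu_h(A).
\]
For $h_j\le s_j$ this follows from the second bound defining $c_j$. For $h_j>s_j$ it is the average of the second and third bounds, with weights $s_j/h_j$ and $1-s_j/h_j$. The function $\Phi(x)=\sum_jw_j(K_j(x)-s_j)^+$ satisfies the hypothesis of Lemma \ref{lip} with $a_e=w(e)$. Using that lemma and \eqref{tails},
\[
\sum_jw_j\,\E\,c_j(K,\hat K)\le RpW^0+\E[\one_A(X)\Phi(X)]\le RpW^0+W+\frac{8\alpha}R.
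\]
Substituting in \eqref{key} gives
\[
\frac\alpha{32}=\alpha\Big(\frac1{16}-\frac{256}R\Big)\le(32+24R)\,pW^0.
\]

We have shown that $\alpha\le2^{23}\min\{pW^0,(1-p)W^1\}$. Finally, use $w(e)\le2^{32}(\delta_e+\gamma)$ and let $\gamma\downarrow0$. This proves Theorem \ref{main} with $C=2^{55}$. \qed

\section{Two illustrations and further comments}\label{illus}

\subsection{Decision trees that know the number of ones}

Theorem \ref{main} also says something about product measures. Suppose that the tree is told $|\omega|$ before it starts, and may use this to choose its questions, but must still exhibit values that decide $A$.

\begin{cor}\label{hint}
Let $L$ be finite, $0<p<1$, and $A\subset\{0,1\}^L$ increasing. Let each of the trees $T_0,\dots,T_{|L|}$ determine $A$, and put $\delta_e=P_p(T_{|\omega|}\text{ examines $e$ on input }\omega)$. Then, with $C$ as in Theorem \ref{main},
\[
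P_p(A)(1-P_p(A))\le C\,p\sum_{e\in L}\delta_e\,P_p(e\text{ is $0$-pivotal}).
\]
\end{cor}

\begin{proof}
Embed $L$ in a set $E$ of $n$ points and let $k=\lfloor pn\rfloor$. Consider the tree that examines all of $E\setminus L$, computes $m=k-|\omega_{E\setminus L}|$, and then runs $T_m$ (or $T_0$, if $m$ is out of range). It determines $A$, and under $P_{k,E}$ we have $m=|\omega_L|$. Points outside $L$ are never pivotal, and the law of $\omega_L$ tends to $P_p$ as $n\to\infty$. Now pass to the limit in \eqref{main0}.
\end{proof}

In this argument $\bar\delta\to1$, so \eqref{bd} would give no more than the Poincar\'e inequality.

\subsection{Percolation with a fixed number of open edges}

Let $E$ be the edge set of a finite connected vertex-transitive graph, and declare $k$ uniformly chosen edges open. Fix a vertex $o$. Let $\theta_r(k)$ be the probability that an open path joins $o$ to a vertex at graph distance at least $r$. The following is a fixed-size form of the differential inequality in \cite{DRT}. Its constant does not depend on the density. This matters for graphs of large degree, where the interesting values of $k/n$ are small.

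\begin{cor}
For $0<k<n$ and every $r\ge1$ not exceeding the diameter,
\[
\frac{k(n-k)}n\big(\theta_r(k+1)-\theta_r(k)\big)\ge\frac{r}{48\sum_{i=0}^{r-1}\theta_i(k)}\,\theta_r(k)\big(1-\theta_r(k)\big).
\]
\end{cor}

\begin{proof}
Let $A$ be the event defining $\theta_r$. As in \cite{DRT}, choose $s$ uniformly from $\{1,\dots,r\}$, and explore the open clusters of all vertices at distance $s$ from $o$. This determines $A$. An edge is examined only if one of its endpoints is joined to such a vertex. For an endpoint at distance $d$ from $o$ this has probability at most $\theta_{|d-s|}(k)$. Averaging over $s$, and using that $\theta_i$ is nonincreasing in $i$, shows that all revealments are at most $\delta:=\frac4r\sum_{i<r}\theta_i(k)$.

We have $\frac1n\sum_{e,u}\E|\one_A(X)-\one_A(X^{(e,u)})|=4\sum_eJ(e)$. So Theorem \ref{block} with one block, together with \eqref{J}, gives
\[
\theta_r(k)(1-\theta_r(k))\le12\,\delta\,\frac kn\sum_eI^0(e).
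\]
Opening one more uniformly chosen closed edge shows that $\sum_eI^0(e)=(n-k)(\theta_r(k+1)-\theta_r(k))$, the Russo-type formula noted in \cite{BD}.
\end{proof}

\subsection{Further comments on Theorem \ref{main}}\label{comments}

\subsubsection{The constant cannot be 1}

Let $k=1$ and $E=\{1,\dots,n\}$. Let $A$ be the event that one of the first $n-1$ values is $1$, and examine these points in order until $A$ is determined. The variance is $(n-1)/n^2$. For $e<n$ we have $I^0(e)=1/n$ and $\delta_e=(n-e+1)/n$. So \eqref{main0} forces $C\ge2n/(n+2)$ for every $n$, and hence $C\ge2$.

The constant $1$ also fails at density $1/2$. In Corollary \ref{hint} take $p=1/2$, $L=\{1,2,3\}$ and $A=\{\omega_1=1,\ \omega_2+\omega_3\ge1\}$. Examine the points in the order $2,3,1$ if $|\omega|=0$, and in the order $1,2,3$ otherwise, stopping once $A$ is determined. The revealments are $\frac78,\frac58,\frac38$, and the probabilities of being $0$-pivotal are $\frac38,\frac18,\frac18$. The inequality then reads $\frac{30}{128}\le C\,\frac{29}{128}$.

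\subsubsection{The hypotheses are needed}

\emph{The stopping rule.} Let $A=\{\omega_1=1\}$, and let the tree examine every point except $1$. Under the constraint $|\omega|=k$ it then knows whether $A$ occurs, yet $\sum_e\delta_eI^0(e)=0$. It is remarked in \cite{BD} that \eqref{bd} holds for this weaker stopping rule as well. For that rule the term with $\bar\delta$ is therefore unavoidable.

\emph{Monotonicity.} Let $k=n/2$, fix $L\subset E$ with $|L|=\ell$, and put
\[
A=\{\omega\equiv1\text{ on }L,\ \ |\omega_{E\setminus L}|\le k-\ell+1\}.
\]
Examine $E\setminus L$ first, and examine $L$ only if the second condition holds. This tree determines $A$, and $I^0(e)=0$ for $e\notin L$. For $e\in L$, as $n\to\infty$, we have $I^0(e)\to2^{-\ell}$ and $\delta_e\to(\ell+1)2^{-\ell}$. So $\sum_e\delta_eI^0(e)\to\ell(\ell+1)4^{-\ell}$, while the variance tends to $2^{-\ell}(1-2^{-\ell})$. Letting $\ell$ grow shows that no constant works for general events.

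\subsubsection{Other negatively dependent measures}

Theorem \ref{main} fails for products of many $1$-out-of-$2$ measures, so it is not a consequence of negative dependence alone. The reason is the familiar one that a \emph{witness}, a set of bits whose values decide a function, can be much cheaper than any decision tree.

Consider the increasing function
\[
g=(x_1\wedge x_2)\vee(x_2\wedge x_3)\vee(x_3\wedge x_4)
\]
of four fair bits. It is balanced, and the bits are pivotal with probabilities $\frac14,\frac12,\frac12,\frac14$. Regard these probabilities as costs. For either value of $g$, seven of the eight inputs have a witness of cost $\frac34$, and the eighth has a witness of cost $1$. The conditional mean cost is thus $\frac{25}{32}$.

Compose $g$ with itself to depth $d$. The resulting function is balanced, and the probability that a bit is pivotal is the product of the costs along its path. Choosing witnesses recursively gives mean cost $(25/32)^d$.

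Now give each bit a twin with the opposite value, on which the function does not depend. The joint law is a product of $1$-out-of-$2$ measures. A tree can examine all twins and then examine the witness they point to. If it receives an unexpected answer, which has probability zero, it examines everything. This tree determines the function, and $\sum_e\delta_e\,\P(e\text{ is pivotal})=(25/32)^d\to0$, while the variance is $\frac14$.

\subsubsection{Two questions}

We do not know the best constant in Theorem \ref{main}. We also do not know whether that theorem has a two-function form as in \cite{Hu}. In such a form the left-hand side would be the covariance of two increasing events, with the influences belonging to one and the revealments to the other. Theorem \ref{block} gives such a bound only with the average revealment term.

\end{document}
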